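\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{fact}[defin]{Fact}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem{notation}[defin]{Notation}
\newtheorem{remark}[defin]{Remark}
\newtheorem*{thmstar}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\gea}{\ge_{\K}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}

\title[A short proof of downward categoricity]{A short proof of downward
categoricity from a successor in a good frame}
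\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following result of Vasey on abstract elementary
classes (AECs).

\begin{thmstar}
Suppose that $\LS(\K) \le \lambda < \theta$ and that the AEC $\K$ carries a
type-full good $[\lambda,\theta]$-frame. Then categoricity in the two cardinals
$\lambda$ and $\theta^+$ implies categoricity in each cardinal between them.
\end{thmstar}

The argument yields Vasey's sharper form of the theorem, which also transfers
categoricity upward. Both directions come from one construction, in which a
chain of models absorbs the realizations of a minimal type one at a time.
Domination, independent sequences, unions of saturated models, and the symmetry
axiom are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

Since Baldwin and Lachlan \cite{bl}, a standard way to transfer categoricity has
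been to find a minimal type and show that it has no \emph{Vaughtian pair}: every
proper extension of a model adds a realization of the type. For AECs with
amalgamation, this method underlies Shelah's downward transfer from a successor
\cite{sh394} and the upward transfer of Grossberg and VanDieren for tame classes
\cite{gv1,gv2}.

A Vaughtian pair is easily moved to a smaller cardinal. A downward categoricity
transfer requires moving one to a \emph{larger} cardinal, and Shelah's way of
doing so works only above a Hanf number. Vasey \cite{vasey} showed that no such
threshold is needed in the presence of a good frame, that is, a well-behaved
notion of forking for types of elements.

\subsection{Categoricity in good frames}

We prove the following statement, which is \cite[Theorem 6.14]{vasey}.

\textbf{Theorem \ref{main}.}
Let $\K$ have a type-full good $[\lambda,\theta)$-frame, where $\theta$ is a
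cardinal or $\infty$, and let $\K$ be categorical in $\lambda$. Suppose that for
some $\chi \in [\lambda,\theta)$, all $\chi$-saturated models of size $\chi^+$
are isomorphic. Then $\K$ is categorical in each cardinal of $[\lambda,\theta]$.

The proof in \cite[Sections 3--6]{vasey} constructs domination triples, develops
a local and a global theory of orthogonality, and transfers unidimensionality
between cardinals. It draws on the uniqueness of limit models of different
cofinalities \cite[II.4.8]{shbook}, VanDieren's theorem on unions of saturated
models \cite{vd}, the symmetry and continuity of independent sequences
\cite{js,bv}, and two results of \cite{gv2}, one of them the upward transfer.

We know of no other proof of the theorem in this generality. Related transfers
allow the categoricity cardinal to be a limit, but assume more: primes
\cite{primes}, excellence \cite{shv}, instances of the weak generalized continuum
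hypothesis \cite{spectrum}, or shortness and amalgamation over sets \cite{leung}.
The recent preprint \cite{openai} on the eventual categoricity conjecture concerns
an unspecified tail of cardinals rather than a prescribed interval.

Our proof uses none of these results. Besides the frame axioms, it quotes only the
homogeneity of saturated models and the existence of universal extensions (Facts
\ref{sat-fact} and \ref{univ-fact}).

Here is the idea. Fix a minimal type $p$, and call an extension
\emph{conservative} if it adds no realization of $p$. Suppose that $M$ has
$\|M\|$-many realizations of $p$, and that we want a conservative extension of $M$
containing an element $a$ of a given type. We keep $a$ fixed and move $M$. We grow
a model $N$ around $a$ while embedding $M$ into $N$ piece by piece, and we send the
realizations of $p$ in $M$ onto those that have appeared in $N$. In the end $N$ is
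a conservative extension of the image of $M$.

If there is a Vaughtian pair in $\lambda$, an induction on $\|M\|$ shows that a
suitable $a$ can be kept independent from this image, so that the extension is
proper. Nothing is asked of $M$ except that it have many realizations of $p$. Unlike
saturation, this property passes to every extension of the same size. The
construction can therefore be iterated through limit stages, which produces a
non-saturated model in the next cardinal.

\subsection{Hypotheses of the main theorem}

The properties of the frame that we use are listed as (F1)--(F4) below. Symmetry is
not among them, so the theorem holds without that axiom. Categoricity in $\lambda$
is used for Lemma \ref{conj} and to find a copy of one fixed model of size
$\lambda$ inside every model. We do use forking over models that are not saturated,
so we make no claim about the variant for shrinking frames sketched in
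\cite[Appendix A]{vasey}.

\subsection{Notes and acknowledgments}

The plan of finding, in $\lambda$, a type orthogonal to a minimal type and following
its nonforking extensions upward is Vasey's. Our ``neutral'' types play the role of
his orthogonal ones, and Lemma \ref{step} rests on the same observation as Case 1 in
the proof of \cite[Lemma 5.10]{vasey}.

Sections \ref{background-sec} and \ref{minimal-sec} consist of known material, with
proofs included for completeness. Lemma \ref{absorb}(1) and its consequence, Lemma
\ref{no-pair}, are versions of the saturation argument of \cite{sh394} and
\cite[Theorem 4.1]{gv1}. Iterating a Vaughtian pair, as in Lemma \ref{pair}, is the
idea of Vaught's two-cardinal theorem, used for AECs in \cite{sh394}. What we believe
to be new is Lemma \ref{absorb}(2), together with the use of models with many
realizations of $p$ in place of saturated ones.

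\section{Background}\label{background-sec}

For AECs and Galois types we refer to \cite{baldwin}. We fix an AEC $\K$ and a
cardinal $\lambda \ge \LS(\K)$. \emph{All models are taken to have size at least
$\lambda$.} We do not distinguish a model $M$ from its universe, and write $\|M\|$
for its size. The set of Galois types of single elements over $M$ is $\gS(M)$. Such a
type is \emph{nonalgebraic} if it is not realized in $M$.

\begin{hypothesis}\label{frame-hyp}
$\F = [\lambda,\theta)$, where $\theta > \lambda$ is a cardinal or $\infty$. The class
$\K$ has a type-full good $\F$-frame and is categorical in $\lambda$.
\end{hypothesis}

\subsection{Good frames}

Good frames are defined in \cite[II.2.1]{shbook}, and for intervals of cardinals in
\cite[Definition 2.21]{forking}. In a type-full good $\F$-frame, if $M \lea N$ are in
$\K_{\F}$, each nonalgebraic $q \in \gS(M)$ has a unique nonforking extension to $N$.
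We denote it by $q_N$. We need only the following parts of the definition, where all
models are in $\K_{\F}$.

\begin{enumerate}
\item[(F1)] $\K_{\F}$ is nonempty and has amalgamation, joint embedding, and no maximal
models. Moreover $|\gS(M)| \le \|M\|$ for each $M$.
\item[(F2)] The type $q_N$ is a nonalgebraic extension of $q$. If $f : N \cong N'$, then
$f(q_N) = f(q)_{N'}$.
\item[(F3)] If $M \lea M' \lea N$, then $(q_{M'})_N = q_N$. In particular,
$q_N \rest M' = q_{M'}$.
\item[(F4)] If $\delta$ is a limit ordinal, $\seq{M_i : i \le \delta}$ is increasing
continuous, and $r \in \gS(M_\delta)$ is nonalgebraic, then there is $i < \delta$ such
that $r$ does not fork over $M_i$.
\end{enumerate}

Here a nonalgebraic $r \in \gS(N)$ \emph{does not fork over} $M$ exactly when
$r = (r \rest M)_N$. Thus (F3) expresses monotonicity and transitivity, and (F4) is
local character.

\begin{lem}\label{basic}
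Let $M \in \K_{\F}$ and let $q \in \gS(M)$ be nonalgebraic.
\begin{enumerate}
\item There is $A \lea M$ of size $\lambda$ such that $q$ does not fork over $A$.
\item Let $\delta$ be a limit ordinal and let $\seq{M_i : i \le \delta}$ be increasing
continuous in $\K_{\F}$ with $M_0 = M$. If $r \in \gS(M_\delta)$ extends $q_{M_i}$ for
all $i < \delta$, then $r = q_{M_\delta}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use induction on $\|M\|$. If $\|M\| > \lambda$, write $M$ as the union of a
continuous chain of smaller models. By (F4), $q$ does not fork over one of them, say
$M'$. Apply the induction hypothesis to $q \rest M'$, and then (F3).

(2) The type $r$ is nonalgebraic because each $q_{M_i}$ is. By (F4) and (F3), for some
$i < \delta$ we have $r = (q_{M_i})_{M_\delta} = q_{M_\delta}$.
\end{proof}

\subsection{Saturated and limit models}

A model $M$ is \emph{$\mu$-saturated} if it realizes all types over each $A \lea M$ with
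$\lambda \le \|A\| < \mu$. It is \emph{saturated} if it is $\|M\|$-saturated. Every model
is $\lambda$-saturated; given categoricity in $\lambda$, this agrees with the convention
of \cite{vasey} for the first cardinal of the frame.

For each $\kappa \in \F$ there is a saturated model of size $\kappa^+$. Indeed, (F1) gives
a strictly increasing continuous chain of length $\kappa^+$ in $\K_\kappa$ in which each
successor model realizes all types over its predecessor, and we take its union.

The next fact is Shelah's lemma that saturated models are model-homogeneous. It needs
amalgamation only in cardinals below $\mu$.

\begin{fact}[II.1.14 in \cite{shbook}]\label{sat-fact}
Let $\mu \in (\lambda,\theta]$ be a cardinal and let $N \in \K_\mu$ be saturated. If
$A \lea M$, $\|A\| < \mu$, and $\|M\| \le \mu$, then every $\K$-embedding of $A$ into $N$
extends to a $\K$-embedding of $M$ into $N$. If $M$ is saturated of size $\mu$, the
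extension can be chosen to be an isomorphism. In particular, any two saturated models of
size $\mu$ are isomorphic.
\end{fact}

For $M \lea N$ in $\K_\lambda$, we say that $N$ is \emph{universal over} $M$ if each
extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. Amalgamation and stability in
$\lambda$ give:

\begin{fact}[II.1.16 in \cite{shbook}]\label{univ-fact}
Every $M \in \K_\lambda$ has an extension in $\K_\lambda$ that is universal over $M$.
\end{fact}

An \emph{$\omega$-limit over} $M \in \K_\lambda$ is the union of a chain
$\seq{M_n : n < \omega}$ in $\K_\lambda$ with $M_0 = M$ and each $M_{n+1}$ universal over
$M_n$. Such models exist by Fact \ref{univ-fact}. Going back and forth between the two
chains shows that any two $\omega$-limits over $M$ are isomorphic over $M$. By
amalgamation, an $\omega$-limit over $M$ is also an $\omega$-limit over every $A \lea M$.

We use these models only to prove Shelah's conjugation property \cite[III.1.21]{shbook}.

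\begin{lem}\label{conj}
Let $M \lea N$ be in $\K_\lambda$ and let $p, q \in \gS(M)$ be nonalgebraic. There is
$f : M \cong N$ with $f(p) = p_N$ and $f(q) = q_N$.
\end{lem}
\begin{proof}
Suppose first that $N$ is an $\omega$-limit over $M$. By categoricity, $M$ is itself an
$\omega$-limit, witnessed by some chain $\seq{M_n : n < \omega}$. By (F4) and (F3), there
is $n$ such that neither $p$ nor $q$ forks over $M_n$. Both $M$ and $N$ are $\omega$-limits
over $M_n$, so some $f : M \cong N$ fixes $M_n$ pointwise. By (F2) and (F3),
$f(p) = (p \rest M_n)_N = p_N$, and likewise for $q$.

In general, take an $\omega$-limit $L$ over $N$. It is also an $\omega$-limit over $M$, so
the first case gives $(M,p,q) \cong (L,p_L,q_L) \cong (N,p_N,q_N)$.
\end{proof}

\section{Minimal types and Vaughtian pairs}\label{minimal-sec}

Until the end of the proof of Lemma \ref{pair}, we assume:

\begin{hypothesis}\label{monster-hyp}
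Hypothesis \ref{frame-hyp} holds, $\kappa \in \F$, and $\sea$ is a saturated model of size
$\kappa^+$.
\end{hypothesis}

Call $M$ \emph{small} if $M \lea \sea$ and $\|M\| \le \kappa$. By coherence, $\lea$ is just
inclusion on small models. By Fact \ref{sat-fact}, every $\K$-embedding of a small model
into $\sea$ extends to an automorphism of $\sea$. Moreover, the types over a small $M$ are
the orbits of $\Aut(\sea/M)$, the group of automorphisms fixing $M$ pointwise.

\begin{remark}\label{glue}
Let $\delta$ be a limit ordinal and let $\seq{M_i : i \le \delta}$ be an increasing
continuous chain of small models. Suppose that $f_i \in \Aut(\sea)$ for $i < \delta$, and
that $f_j \rest M_i = f_i \rest M_i$ whenever $i < j < \delta$. Then
$\bigcup_{i < \delta} f_i \rest M_i$ is a $\K$-embedding of $M_\delta$ into $\sea$, so it
extends to some $f_\delta \in \Aut(\sea)$. As $f_\delta^{-1} f_i$ fixes $M_i$ pointwise,
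\[
  \gtp(f_\delta^{-1}(a)/M_i) = \gtp(f_i^{-1}(a)/M_i)
  \qquad \text{for all } a \in \sea \text{ and } i < \delta .
\]
\end{remark}

We first find a minimal type. The argument is standard; compare \cite[Lemma 5.9]{vasey}.

\begin{lem}\label{minimal}
There are a small $M_* \in \K_\lambda$ and a nonalgebraic $p \in \gS(M_*)$ such that, for
every small $M \gea M_*$, the only nonalgebraic extension of $p$ to $M$ is $p_M$.
\end{lem}
\begin{proof}
Suppose not, and let $q$ be any nonalgebraic type over a small $A \in \K_\lambda$. Then $q$
has a nonalgebraic extension $r$, over a small $N$, that forks over $A$. By Lemma
\ref{basic}(1) and (F3), there is $B \in \K_\lambda$ with $A \lea B \lea N$ such that $r$
does not fork over $B$. By (F3), $r \rest B$ forks over $A$.

We can therefore build an increasing chain of small models $M_n \in \K_\lambda$ and
nonalgebraic types $q_n \in \gS(M_n)$, for $n < \omega$, such that $q_{n+1}$ extends $q_n$
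and forks over $M_n$. Let $M_\omega := \bigcup_n M_n$ and let $a_n$ realize $q_n$. Choose
$h_n \in \Aut(\sea/M_n)$ with $h_n(a_{n+1}) = a_n$, and put $f_0 := \operatorname{id}$ and
$f_{n+1} := f_n h_n$. Then $f_n^{-1}(a_0) = a_n$, so Remark \ref{glue} gives an element
$f_\omega^{-1}(a_0)$ realizing every $q_n$. Its type over $M_\omega$ is nonalgebraic and
forks over every $M_n$, contradicting (F4).
\end{proof}

\begin{notation}
Fix $M_*$ and $p$ as in Lemma \ref{minimal}. \emph{From now on, small models are also
required to contain $M_*$.} Let $P$ be the set of realizations of $p$ in $\sea$, and let
$P(M) := P \cap M$.
\end{notation}

The set $P$ is invariant under $\Aut(\sea/M_*)$. For small $M$, the realizations of $p_M$
are exactly the elements of $P \setminus M$. Hence $|P| = \kappa^+$, and
\begin{equation}\label{trans}
  \Aut(\sea/M) \text{ acts transitively on } P \setminus M. \tag{$*$}
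\end{equation}

\begin{defin}
Let $M \lea N$ be small.
\begin{enumerate}
\item $N$ is a \emph{conservative extension} of $M$ if $P(N) = P(M)$, or equivalently if
$N$ omits $p_M$.
\item $(M,N)$ is a \emph{Vaughtian pair} if $N$ is a conservative extension of $M$ and
$N \ne M$.
\item A type $q \in \gS(M)$ is \emph{neutral} if it is nonalgebraic and is realized in some
conservative extension of $M$.
\end{enumerate}
\end{defin}

If $q \in \gS(M)$ is neutral, then \emph{every} realization of $q$ lies in a conservative
extension of $M$, as one sees by applying an automorphism over $M$.

The first half of the next proof is the reflection argument of \cite[Theorem 3.3]{gv1}.

\begin{lem}\label{base}
If there is a Vaughtian pair, then there are a small $A \in \K_\lambda$ and a nonalgebraic
$q \in \gS(A)$ such that $q_{A'}$ is neutral for every small $A' \gea A$ of size $\lambda$.
\end{lem}
\begin{proof}
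Let $(M,N)$ be a Vaughtian pair and let $a \in N \setminus M$. Choose increasing sequences
of small models $A_n \lea M$ and $B_n \lea N$ of size $\lambda$, for $n < \omega$, with
$a \in B_0$, $A_n \subseteq B_n$, and $B_n \cap M \subseteq A_{n+1}$. Their unions $A$ and
$B$ satisfy $B \cap M = A$. Since $P(N) \subseteq M$, the model $B$ omits $p_A$. It also
realizes the nonalgebraic type $q := \gtp(a/A)$.

Given $A'$, Lemma \ref{conj} provides $f \in \Aut(\sea)$ with $f[A] = A'$,
$f(p_A) = p_{A'}$, and $f(q) = q_{A'}$. Then $f[B]$ extends $A'$, omits $p_{A'}$, and
realizes $q_{A'}$.
\end{proof}

\section{Absorption}

An extension that is not conservative can absorb any one element of $P$. This can be done
while keeping a realization of a neutral type independent.

\begin{lem}\label{step}
Let $M \lea M'$ be small with $P(M) \ne P(M')$, and let $c \in P$.
\begin{enumerate}
\item There is $g \in \Aut(\sea/M)$ with $g(c) \in M'$.
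\item If $a$ realizes a neutral type $q \in \gS(M)$, then $g$ can be chosen so that in
addition $g(a)$ realizes $q_{M'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $b \in P(M') \setminus M$.

(1) If $c \in M$, take the identity. Otherwise use \eqref{trans} to send $c$ to $b$.

(2) Choose $h \in \Aut(\sea/M)$ such that $h(a)$ realizes $q_{M'}$. If $c \in M$, take
$g := h$. Otherwise let $N$ be a conservative extension of $M$ containing $h(a)$. Both
$h(c)$ and $b$ belong to $P \setminus M = P \setminus N$. By \eqref{trans}, some
$h' \in \Aut(\sea/N)$ sends $h(c)$ to $b$. Since $h'$ fixes $h(a)$, the map $g := h' h$
works.
\end{proof}

Repeating this step along a chain absorbs all the elements of $P$ in a whole model.

\begin{lem}[Main lemma]\label{absorb}
Let $\mu \in [\lambda,\kappa]$ be a cardinal. Let $\seq{M_i : i \le \mu}$ be an increasing
continuous chain of small models of size at most $\mu$, with $P(M_i) \ne P(M_{i+1})$ for all
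$i < \mu$. Let $q \in \gS(M_0)$.
\begin{enumerate}
\item The type $q$ is realized in a conservative extension of $M_\mu$.
\item If $q$ is nonalgebraic and $q_{M_i}$ is neutral for all $i < \mu$, then $q_{M_\mu}$ is
neutral.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a realization $a$ of $q$. Partition $\mu$ into sets $S_j$, $j < \mu$, each of size $\mu$.
Index them in increasing order of their least elements, so that $i \in S_j$ implies
$j \le i$.

We construct $f_i \in \Aut(\sea/M_0)$ for $i \le \mu$, and an increasing chain
$\seq{N_i : i < \mu}$ of small models of size $\mu$. As soon as $N_j$ is chosen, we list
$P(N_j)$ as $\{c_i : i \in S_j\}$, allowing repetitions. Thus $c_i$ is defined once $N_i$ is.
We require:
\begin{enumerate}
\item[(a)] $f_j \rest M_i = f_i \rest M_i$ for $i < j \le \mu$.
\item[(b)] $f_i[M_i] \cup \{a\} \subseteq N_i$ for $i < \mu$.
\item[(c)] $c_i \in f_{i+1}[M_{i+1}]$ for $i < \mu$.
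\item[(d)] Under the hypothesis of (2), $f_i^{-1}(a)$ realizes $q_{M_i}$ for $i \le \mu$.
\end{enumerate}

\underline{The construction.} Let $f_0$ be the identity and let $N_0$ contain
$M_1 \cup \{a\}$, so that $P(N_0) \ne \emptyset$. For $0 < i < \mu$, once $f_i$ is defined we
let $N_i$ be any small model of size $\mu$ containing $f_i[M_i]$ and all earlier $N_j$.

At a limit $i \le \mu$, take $f_i$ from Remark \ref{glue}. In case (2), that remark shows that
$f_i^{-1}(a)$ realizes $q_{M_j}$ for all $j < i$, so (d) follows from Lemma \ref{basic}(2).

To define $f_{i+1}$, apply Lemma \ref{step} to $M_i \lea M_{i+1}$ and $f_i^{-1}(c_i) \in P$. We
obtain $g \in \Aut(\sea/M_i)$ with $g f_i^{-1}(c_i) \in M_{i+1}$. In case (2), $f_i^{-1}(a)$
realizes the neutral type $q_{M_i}$, so we can also arrange that $g f_i^{-1}(a)$ realizes
$q_{M_{i+1}}$. Then $f_{i+1} := f_i g^{-1}$ satisfies (a), (c), and (d).

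\underline{The conclusion.} Let $N := \bigcup_{i < \mu} N_i$, a small model. By (a) and (b),
$f_\mu[M_\mu] \lea N$. Each element of $P(N)$ is some $c_i$, so
$P(N) \subseteq f_\mu[M_\mu]$ by (a) and (c). Since $f_\mu$ preserves $P$, the model
$f_\mu^{-1}[N]$ is a conservative extension of $M_\mu$. It contains $f_\mu^{-1}(a)$, which
realizes $q$, and in case (2) realizes $q_{M_\mu}$.
\end{proof}

\begin{defin}
A small model $M$ is \emph{rich} if $\|M\| = \lambda + |P(M)|$.
\end{defin}

\begin{cor}\label{rich}
Let $A \lea M$ be small, let $M$ be rich, and let $q \in \gS(A)$.
\begin{enumerate}
\item If $\|A\| < \|M\|$, then $q$ is realized in a conservative extension of $M$.
\item If $A$ and $q$ are as in the conclusion of Lemma \ref{base}, then $q_M$ is neutral.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\mu := \|M\|$. As $\mu > \lambda$, we have $|P(M)| = \mu$. Enumerate $M$ as
$\{m_i : i < \mu\}$. Put $M_0 := A$, take unions at limits, and let $M_{i+1} \lea M$ be a model
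of size $\|M_i\|$ containing $M_i$, $m_i$, and an element of $P(M) \setminus M_i$. This is
possible since $\|M_i\| \le \|A\| + |i| < \mu$ for $i < \mu$. Then $M_\mu = M$, and Lemma
\ref{absorb}(1) applies.

(2) Use induction on $\mu := \|M\|$. The case $\mu = \lambda$ is the assumption on $q$. If
$\mu > \lambda$, take the chain built in (1). For $i < \mu$ we have
$\|M_i\| \le \lambda + |i|$ and $|P(M_i)| \ge |i|$, so $M_i$ is rich and of size less than
$\mu$. By the induction hypothesis, $q_{M_i}$ is neutral. Now apply Lemma \ref{absorb}(2).
\end{proof}

\section{The categoricity transfer}

We treat separately the cases where a Vaughtian pair does not and does exist.

\begin{lem}\label{no-pair}
If there is no Vaughtian pair, then every $M \in \K$ with $\lambda < \|M\| \le \kappa^+$ is
saturated.
\end{lem}
\begin{proof}
By categoricity in $\lambda$ and Fact \ref{sat-fact}, we may assume that
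$M_* \lea M \lea \sea$. Let $A \lea M$ have size $\mu < \|M\|$ and let $q \in \gS(A)$.
Enlarging $A$ and extending $q$, we may assume that $M_* \lea A$. Inside $M$, choose a strictly
increasing continuous chain $\seq{M_i : i \le \mu}$ of small models of size $\mu$ with
$M_0 = A$. Since there is no Vaughtian pair, $P(M_i) \ne P(M_{i+1})$ for all $i < \mu$. By Lemma
\ref{absorb}(1), $q$ is realized in a conservative extension of $M_\mu$. That extension must be
$M_\mu$ itself, so $M$ realizes $q$.
\end{proof}

\begin{lem}\label{pair}
If there is a Vaughtian pair, then for every $\chi \in [\lambda,\kappa]$ there is a model of size
$\chi^+$ that is $\chi$-saturated but not saturated.
\end{lem}
\begin{proof}
Take $A$ and $q$ from Lemma \ref{base}. Let $\mathcal{R}$ be the set of rich models of size
$\chi$ containing $A$. It is nonempty because $|P| = \kappa^+$, and it is closed under passing to
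small extensions of size $\chi$. By the L\"owenheim--Skolem axiom, any element of a conservative
extension of $M \in \mathcal{R}$ lies in a conservative extension of $M$ that belongs to
$\mathcal{R}$.

\underline{Claim.} Each $M \in \mathcal{R}$ has a proper conservative extension
$M' \in \mathcal{R}$ with the following property: if a type over $M$ is realized in a
conservative extension of $M'$, then it is realized in $M'$.

\underline{Proof of claim.} By Corollary \ref{rich}(2), $M$ has a proper conservative extension
$N_0 \in \mathcal{R}$. Using (F1), list $\gS(M)$ as $\{r_j : j < \chi\}$. Let
$N_{j+1} \in \mathcal{R}$ be a conservative extension of $N_j$ realizing $r_j$ if there is one,
and let $N_{j+1} := N_j$ otherwise. Take unions at limits. A conservative extension of $N_\chi$ is
a conservative extension of every $N_j$, so $M' := N_\chi$ is as required. This proves the claim.

Now build an increasing continuous chain $\seq{M_i : i < \chi^+}$ in $\mathcal{R}$, obtaining
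$M_{i+1}$ from $M_i$ by the claim. Its union $N$ has size $\chi^+$, and $P(N) = P(M_0)$. Thus $N$
omits $p_{M_0}$ and is not saturated.

To see that $N$ is $\chi$-saturated, let $B \lea N$ with $\lambda \le \|B\| < \chi$, and let
$r \in \gS(B)$. Enlarging $B$ and extending $r$, we may assume that $M_* \lea B$. Choose
$i < \chi^+$ with $B \lea M_i$. By Corollary \ref{rich}(1), $r$ is realized by an element $a$ of a
conservative extension of $M_{i+1}$. By the choice of $M_{i+1}$, the type $\gtp(a/M_i)$ is realized
in $M_{i+1}$, and hence so is $r$.
\end{proof}

We now drop the standing hypotheses and state the main theorem in full.

\begin{thm}[Vasey]\label{main}
Let $\K$ be an AEC, let $\lambda \ge \LS(\K)$, and let $\theta > \lambda$ be a cardinal or
$\infty$. Suppose that:
\begin{enumerate}
\item $\K$ has a type-full good $[\lambda,\theta)$-frame (the symmetry axiom may be omitted).
\item $\K$ is categorical in $\lambda$.
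\item For some $\chi \in [\lambda,\theta)$, all $\chi$-saturated models of size $\chi^+$ are
isomorphic.
\end{enumerate}
Then $\K$ is categorical in each cardinal $\mu \in [\lambda,\theta]$.
\end{thm}
\begin{proof}
There is a saturated model of size $\chi^+$, so by (3) every $\chi$-saturated model of that size is
saturated. For each $\kappa \in [\chi,\theta)$, work in a saturated model $\sea$ of size $\kappa^+$,
as in Hypothesis \ref{monster-hyp}. By Lemma \ref{pair}, there is no Vaughtian pair. By Lemma
\ref{no-pair}, every model with size in $(\lambda,\kappa^+]$ is saturated. As $\kappa$ was arbitrary,
every model of size $\nu^+$ is saturated, for every $\nu \in [\lambda,\theta)$.

Let $\mu \in (\lambda,\theta]$ and $M \in \K_\mu$. If $A \lea M$ and $\|A\| < \mu$, choose $N$ of size
$\|A\|^+$ with $A \lea N \lea M$. Then $N$ is saturated, so it realizes all types over $A$. Hence $M$
is saturated, and by Fact \ref{sat-fact} any two models of size $\mu$ are isomorphic. Finally,
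$\K_\mu$ is nonempty, because $\K_{[\lambda,\theta)}$ is nonempty and has no maximal models.
\end{proof}

The theorem of the abstract follows by applying Theorem \ref{main} to the interval
$[\lambda,\theta^+)$, with $\chi = \theta$.

\end{document}
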